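# A short proof of the orbital stability of black solitons for quasilinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Quiniou proved that the black soliton of a general one-dimensional quasilinear Schrödinger equation is orbitally stable under the Vakhitov–Kolokolov slope condition. His proof studies the minimizing sequences of an obstacle problem that has no minimizer. We give a short, self-contained proof from two Taylor expansions and two completions of the square. It also improves the exponent in the stability estimate from 1/8 to 1.

## 1. Introduction

### Setting

Let $\kappa\in\mathbb R$ and consider, on the line,

$$
i\partial_t\Psi+\mathcal N(\Psi)=0,\qquad \mathcal N(u)=u''+uf(|u|^2)+\kappa\,u\,h'(|u|^2)\,\partial_x^2h(|u|^2),\tag{QLS}
$$

with $|\Psi|\to r_0>0$ at infinity and $f(r_0^2)=0$. Replacing $\Psi,f,h$ by $\Psi/r_0$, $f(r_0^2\,\cdot)$, $h(r_0^2\,\cdot)/r_0$, we take $r_0=1$ without loss of generality. Put $F(\sigma)=\int_\sigma^1f$. The hypotheses are those of [11]:

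- **(H1)** $f,h\in C^\infty([0,\infty);\mathbb R)$.
- **(H2)** $1+2\kappa\sigma h'(\sigma)^2>0$ for $0\le\sigma\le1$.
- **(H3)** $F>0$ on $[0,1)$, and $F''(1)>0$.

The energy space $X=\{u\in H^1_{\rm loc}:u'\in L^2,\ |u|^2-1\in L^2\}$ carries the distance

$$
d_X(u,\tilde u)^2=\|u'-\tilde u'\|_2^2+\big\||u|-|\tilde u|\big\|_2^2+|u(0)-\tilde u(0)|^2 .
$$

Write $j(u)=\operatorname{Im}(\bar uu')$. The energy, and the momentum of a nonvanishing function, are

$$
E(u)=\int|u'|^2+F(|u|^2)+\frac\kappa2\big(\partial_xh(|u|^2)\big)^2,\qquad P(u)=\int(1-|u|^{-2})\,j(u).
$$

For any $u\in X$, the untwisted momentum [3] is

$$
\mathcal P(u)=\int_Ij(u)-[\arg u]_{x_-}^{x_+}+\int_{\mathbb R\setminus I}(1-|u|^{-2})\,j(u)\pmod{2\pi},\tag{1}
$$

where $I=(x_-,x_+)$ is a bounded interval containing all zeros of $u$. Since $(\arg u)'=j(u)/|u|^2$, it does not depend on $I$. It is invariant under translations and phase rotations, and it equals $P(u)$ modulo $2\pi$ if $u$ does not vanish.

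The black soliton, or kink, is the real, odd, increasing stationary solution $U$. It is the member $c=0$ of a branch of travelling waves $u_c(x-ct)$, which do not vanish for $c>0$. We write $P'(0)$ for the right derivative at $0$ of the continuous extension of $c\mapsto P(u_c)$. All these objects are constructed below. With our sign convention $P(u_c)>0$ for $c>0$, as in the computations of [11].

**Theorem 1.** *Assume (H1)–(H3) and $P'(0)<0$. There are $\varepsilon_0,K>0$ with the following property. Let $0<T\le\infty$, and let $\Psi\in C([0,T);X)$ be a distributional solution of (QLS) that conserves $E$ and $\mathcal P$. If $\Psi_0=\Psi(\cdot,0)$ satisfies $d_X(\Psi_0,U)\le\varepsilon_0$, then there are $z,\varphi\in C^1([0,T);\mathbb R)$ such that, for all $t\in[0,T)$,*

$$
|z'(t)|+|\varphi'(t)|+d_X\big(e^{-i\varphi(t)}\Psi(\cdot+z(t),t),\,U\big)\le K\,d_X(\Psi_0,U).\tag{2}
$$

The main theorem of [11] (Theorem 1.2 there) has $K\,d_X(\Psi_0,U)^{1/8}$ on the right. It concerns solutions in $C([0,T);U+H^s)$, $s\ge1$, under a well-posedness hypothesis that includes the two conservation laws. Theorem 1 covers all these solutions. Two points in the statement of [11] need comment.

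- Smallness of $d_X(\Psi_0,U)$ is implicit there, and is used in the proof.
- In (2) the distance is measured in the frame of the soliton, as it is in the coercivity estimate [11, Proposition 3.15]. The printed theorem has $d_X(\Psi(t),e^{i\varphi}U(\cdot-z))$ instead. The two integral terms of $d_X$ are the same in both versions, but the point term is not. With that term kept at the fixed origin the statement is false, even for the Gross–Pitaevskii equation. We prove this in the Appendix.

### Previous results

The slope criterion for dark solitons is due to Barashenkov [2]. Di Menza and Gallo [7] studied the linear stability of black solitons.

For the Gross–Pitaevskii equation ($\kappa=0$, $f(\sigma)=1-\sigma$), orbital stability of the kink was proved by Béthuel, Gravejat, Saut and Smets [3] and by Gérard and Zhang [8]. Gravejat and Smets [9] then obtained a linear bound from a coercivity estimate in a weighted space. Their approach was adapted to other specific models in [1, 12].

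For general $f$ and $\kappa=0$, Chiron [6] proved stability under $P'(0)<0$, with exponent $1/4$. Le Quiniou [11] extended Chiron's method to (QLS), and his is the only earlier proof we know in this generality. He minimizes a Lyapunov functional at fixed $\inf|u|$. The infimum is not attained, so he quantifies the loss of compactness and identifies the weak limit, a travelling wave with a plateau inserted. A nonlinear Gronwall argument and a phase estimate then bound $d_X$. Finally, the modulation parameters are obtained by minimizing an auxiliary distance.

### What is new

The new results are the proof and the exponent $1$ in (2). For general smooth $f$, this exponent also improves on [6] when $\kappa=0$. The proof contains no minimization problem and no spectral theory. It has three steps.

1. To leading order, the momentum of $U+v$ depends only on $\int U'\operatorname{Im}v$, and the energy is quadratic in $v$ and $|U+v|^2-U^2$.
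2. When $\int U'\operatorname{Im}v=0$, the second variation of the energy is an explicit sum of squares. One of its coefficients is $-P'(0)/2$.
3. We define $z$ and $\varphi$ by an ODE that keeps two local averages of the solution constant. This produces two more conserved quantities, and the four together control $d_X$.

We take the variable $|u|^2-U^2$ and the space for $v$ from [9]. Using $\partial_cu_c$ to handle the negative direction is the classical idea of Weinstein [13] and of Grillakis, Shatah and Strauss [10]. The two squares are Bogomolny's identity and Jacobi's factorization. Sections 2–6 contain the whole proof and use no result from these papers or from [11].

## 2. The kink and the slow travelling waves

Implicit constants depend only on $f,h,\kappa$. We identify $\mathbb C$ with $\mathbb R^2$ and denote the scalar product by a dot. Put

$$
a(r)=1+2\kappa r^2h'(r^2)^2,\qquad m(u)=2h'(|u|^2)\,u,
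$$

so that $\partial_xh(|u|^2)=m(u)\cdot u'$. Fix $r_1>1$ and $\alpha\in(0,1]$ such that, on $[-r_1,r_1]$, we have $a\ge\alpha$ and the smooth function $F(r^2)/(1-r^2)^2$ is positive. The matrix $\mathrm{Id}+\frac\kappa2m(u)\otimes m(u)$ has eigenvalues $1$ and $a(|u|)$, so

$$
|\xi|^2+\frac\kappa2\big(m(u)\cdot\xi\big)^2\ge\alpha|\xi|^2\qquad(\xi\in\mathbb C,\ |u|\le r_1).\tag{3}
$$

**The kink.** Let $q$ be the smooth even function on $[-r_1,r_1]$ with $a(r)q(r)^2=F(r^2)$ and $q>0$ on $(-1,1)$. Its zeros at $\pm1$ are simple. The kink is defined by

$$
U'=q(U),\qquad U(0)=0 .
$$

It is odd and increasing, and $1-U^2$ and all derivatives of $U$ decay exponentially. With $H=h(U^2)$ we have $U'^2+\frac\kappa2H'^2=F(U^2)$. Differentiating gives $\mathcal N(U)=0$, that is,

$$
U''=VU,\qquad V:=-f(U^2)-\kappa h'(U^2)H''.\tag{4}
$$

The potential $V$ decays exponentially.

**The branch.** Travelling waves solve $icu'=\mathcal N(u)$. On $\{|u|<r_1\}$ this is a regular ODE, because the coefficient of $u''$ is the matrix above. Scalar multiplication by $iu$ and by $u'$ gives the first integrals

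$$
j(u)=\frac c2(|u|^2-1),\qquad |u'|^2+\frac\kappa2\big(m(u)\cdot u'\big)^2=F(|u|^2),\tag{5}
$$

where the constants of integration vanish for $u\in X$. The first identity excludes zeros of $u$ when $c\ne0$.

Normalize a wave with $c>0$ and small $\mu=\min|u|$ by $u(0)=i\mu$. Then $u'(0)$ is real, and (5) gives

$$
u(0)=i\mu,\qquad u'(0)=\sqrt{F(\mu^2)},\qquad c=\frac{2\mu\sqrt{F(\mu^2)}}{1-\mu^2}.
$$

The last relation defines a smooth function $\mu(c)$ near $c=0$. So the branch must consist of the solutions $u_c$ with these Cauchy data. They are smooth in $(c,x)$, they satisfy (5), and $u_0=U$.

We check that they are global and belong to $X$. For small $c$, $u_c$ is $C^1$-close to $U$ on $[-1,1]$. By (5), $\rho=|u_c|$ satisfies

$$
a(\rho)\rho'^2=F(\rho^2)-\frac{c^2(1-\rho^2)^2}{4\rho^2}.
$$

The right side is comparable to $(1-\rho)^2$ for $U(1)/2\le\rho\le1$, uniformly in small $c$. Hence on $|x|\ge1$ the modulus $\rho$ increases with $|x|$ and tends to $1$ exponentially, uniformly in $c$. By (3) and (5), $u_c'$ decays exponentially too.

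**The derivative in $c$.** Let $w=\partial_c\operatorname{Im}u_c|_{c=0}$. Differentiating the first identity in (5) at $c=0$ gives

$$
Uw'-U'w=\tfrac12(U^2-1).\tag{6}
$$

In particular $w(0)\ne0$. Also $(w/U)'$ decays exponentially at infinity, so $w$ is bounded and $w'$ decays exponentially. Differentiating (6) in $x$ and using (4), we get

$$
w''-Vw=U'.\tag{7}
$$

## 3. Two expansions

Let $\mathcal H=\{v\in H^1_{\rm loc}:v'\in L^2\}$, with the Hilbert norm given by $\|v\|_{\mathcal H}^2=\|v'\|_2^2+|v(0)|^2$. By the Cauchy–Schwarz inequality,

$$
|v(x)|\le(1+|x|)^{1/2}\|v\|_{\mathcal H}.\tag{8}
$$

This controls $v$ whenever it is multiplied by an exponentially decaying function. For $u\in X$ write

$$
d=d(u)=d_X(u,U),\qquad v=u-U,\qquad \eta=|u|^2-U^2=2U\operatorname{Re}v+|v|^2,\qquad \zeta=h(|u|^2)-H .
$$

Suppose that $d$ is small. Then $|u|-1$ is bounded in $H^1$, so $\|u\|_\infty\lesssim1$ and $\|\eta\|_2\lesssim d$. Moreover,

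$$
\eta'=2u\cdot v'+2U'\operatorname{Re}v,\qquad \zeta'=m(u)\cdot v'+\big(m(u)-m(U)\big)\cdot U'.\tag{9}
$$

It follows that

$$
\|v\|_{\mathcal H}+\|\eta\|_{H^1}+\|\eta\|_\infty+\|\zeta'\|_2\ \lesssim\ d\ \lesssim\ \|v\|_{\mathcal H}+\|\eta\|_2 .\tag{10}
$$

For the second inequality, bound $\big||u|-|U|\big|$ by $|v|$ on $[-1,1]$ and by $|\eta|/U(1)$ elsewhere. By (10), $|u|<r_1$ on $\mathbb R$, and $|u|\ge U(1)/2$ for $|x|\ge1$.

Taking $I=(-1,1)$ in (1), we obtain $\mathcal P(u)=\pi+p(u)$ modulo $2\pi$, where

$$
p(u)=\int_{-1}^1j(u)-\big[\operatorname{Arg}(u/U)\big]_{-1}^1+\int_{|x|>1}(1-|u|^{-2})\,j(u)
$$

and $\operatorname{Arg}$ is the principal argument. The same formula applies to $u_c$ for small $c$.

**Lemma 2 (momentum).** *For small $d$,*

$$
p(u)=-2\int U'\operatorname{Im}v+O(d^2).
$$

*Moreover, $P'(0)$ exists and equals $-2\int U'w$.*

*Proof.* For real $g\in\mathcal H$ put $W_g=Ug'-U'g$ and

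$$
\ell(g)=\int_{-R}^RW_g-[g/U]_{-R}^R+\int_{|x|>R}(1-U^{-2})W_g .
$$

This does not depend on $R>0$, because $(g/U)'=W_g/U^2$. The first two terms add up to $-2\int_{-R}^RU'g+[(U-U^{-1})g]_{-R}^R$. Letting $R\to\infty$ gives $\ell(g)=-2\int U'g$.

Now take $R=1$ and $g=\operatorname{Im}v$. We have

$$
j(u)=\operatorname{Im}(\bar uv')-U'g=W_g+\operatorname{Im}(\bar vv').
$$

The first form gives $\|j(u)\|_2\lesssim d$. So replacing $|u|^{-2}$ by $U^{-2}$ in $p(u)$ costs $O(\|\eta\|_2\,d)=O(d^2)$. By the second form and (8), then replacing $j(u)$ by $W_g$ also costs $O(d^2)$. Finally, $\operatorname{Arg}(u/U)=g/U+O(d^2)$ at $x=\pm1$. Hence $p(u)=\ell(g)+O(d^2)$.

By (5) and (6), $j(u_c)/c=\frac12(|u_c|^2-1)\to W_w$ as $c\to0$, with a uniform exponential bound. Also $\operatorname{Arg}(u_c/U)/c\to w/U$ at $x=\pm1$. Hence $p(u_c)/c\to\ell(w)$. For small $c>0$, the function $P(u_c)-p(u_c)$ is continuous and takes values in $\pi+2\pi\mathbb Z$, so it is constant. Thus $P'(0)=\ell(w)$. ∎

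*Remark.* Letting $R\to0$ in $\ell(w)$ and substituting $r=U(x)$ recovers the formula of [11], which we do not need:

$$
P'(0)=-\frac8{3q(0)}+\int_0^1\frac{(1-r^2)^2}{r^2}\Big(\frac1{q(r)}-\frac1{q(0)}\Big)dr .
$$

For the energy, put $b=\frac12\big(F''(U^2)-\kappa H''h''(U^2)\big)$. This function is bounded and tends to $b_\infty=F''(1)/2>0$ at infinity.

**Lemma 3 (energy).** *For small $d$,*

$$
E(u)-E(U)=\int\Big(|v'|^2+\frac\kappa2\zeta'^2+V|v|^2+b\eta^2\Big)+O(d^3).
$$

*Proof.* Expanding the two squares in $E$ and integrating by parts,

$$
E(u)-E(U)=\int|v'|^2+\frac\kappa2\zeta'^2-2U''\operatorname{Re}v+\Big[F(U^2+\eta)-F(U^2)-\kappa H''\zeta\Big].
$$

By (4), $-2U''\operatorname{Re}v=V|v|^2-V\eta$. By Taylor's formula in $\eta$, the bracket equals $V\eta+b\eta^2+O(|\eta|^3)$. Finally, $\int|\eta|^3\lesssim d^3$ by (10). ∎

## 4. Two squares

For real $g$, taken in $H^1$ for $Q_+$ and in $\mathcal H$ for $Q_-$, define

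$$
Q_+(g)=\int g'^2+\frac\kappa2\big((m(U)g)'\big)^2+(V+4bU^2)g^2,\qquad Q_-(g)=\int g'^2+Vg^2 .
$$

**Lemma 4.**

1. *$Q_+(g)\ge0$, with equality only if $g\in\mathbb RU'$.*
2. *If $P'(0)<0$ and $\int U'g=0$, then $Q_-(g)\ge0$, with equality only if $g\in\mathbb RU$.*

*Proof.* 1. For small $\varepsilon$, the real function $u=U+\varepsilon g$ satisfies

$$
E(u)=\int a(u)\big(u'^2+q(u)^2\big)=\int a(u)\big(u'-q(u)\big)^2+2\int_{-1}^1a(r)q(r)\,dr .
$$

The last term is $E(U)$. Comparing the terms of order $\varepsilon^2$ with Lemma 3 gives

$$
Q_+(g)=\int a(U)\big(g'-q'(U)g\big)^2 .
$$

The solutions of $g'=q'(U)g$ are the multiples of $U'$.

2. Let $\lambda=g(0)/w(0)$ and $k=g-\lambda w$, so that $k\in\mathcal H$ and $k(0)=0$. By (4), for $x\ne0$,

$$
k'^2+Vk^2=\Big(k'-\frac{U'}Uk\Big)^2+\Big(\frac{U'}Uk^2\Big)'.
$$

Integrate on each half-line. The boundary terms vanish at infinity by (8). They vanish at $0$ because $k(x)^2\le|x|\,\big|\int_0^xk'^2\big|=o(|x|)$. So $Q_-(k)=\int(k'-U'k/U)^2$.

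By (7) and Lemma 2,

$$
\int w'g'+Vwg=-\int U'g=0,\qquad Q_-(w)=-\int U'w=\tfrac12P'(0).
$$

Therefore $Q_-(k)=Q_-(g)+\frac12P'(0)\lambda^2$, that is,

$$
Q_-(g)=\int\Big(k'-\frac{U'}Uk\Big)^2-\frac12P'(0)\,\lambda^2 .
$$

Both terms are nonnegative. If both vanish, then $g=k=\beta_\pm U$ on $\pm x>0$, for some constants $\beta_\pm$. Then $0=\int U'g=\frac12(\beta_+-\beta_-)$, so $g\in\mathbb RU$. ∎

## 5. Coercivity

Fix an even, nonnegative, nonzero $\chi\in C_c^\infty(-1,1)$. For a distribution $u$, put

$$
\Lambda(u)=\big(\operatorname{Re}\langle u,\chi\rangle,\ \operatorname{Im}\langle u,x\chi\rangle\big)\in\mathbb R^2 .
$$

Then $\Lambda(U)=0$. The vectors $\Lambda(U')=(\int\chi U',0)$ and $\Lambda(iU)=(0,\int x\chi U)$ form a basis of $\mathbb R^2$. Define

$$
S(u)=|E(u)-E(U)|+p(u)^2+|\Lambda(u)|^2 .
$$

**Proposition 5.** *If $P'(0)<0$, there are $\delta>0$ and $C\ge1$ such that*

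$$
C^{-1}d(u)^2\le S(u)\le C\,d(u)^2\qquad\text{whenever }d(u)<\delta .
$$

*Proof.* The upper bound follows from Lemmas 2 and 3 and from (10). If the lower bound fails, there are $u_n\in X$ with $0<\varepsilon_n:=d(u_n)\to0$ and $S(u_n)=o(\varepsilon_n^2)$. Let $v_n,\eta_n,\zeta_n$ be the corresponding functions.

Along a subsequence, $g_n=v_n/\varepsilon_n$ converges weakly in $\mathcal H$, and locally uniformly, to some $g=g_++ig_-$ with $g_\pm$ real. By (8), dominated convergence applies to terms in $g_n$ that carry an exponentially decaying factor. From Lemma 2 and $S(u_n)=o(\varepsilon_n^2)$ we get

$$
\int U'g_-=0,\qquad\Lambda(g)=0.\tag{11}
$$

The sequence $\eta_n/\varepsilon_n=2U\operatorname{Re}g_n+\varepsilon_n|g_n|^2$ is bounded in $L^2$ and tends locally uniformly to $2Ug_+$. Hence $g_+\in H^1$, and

$$
A_n=g_n'-g',\qquad B_n=\eta_n/\varepsilon_n-2Ug_+
$$

tend weakly to $0$ in $L^2$. Since $B_n\to0$ locally uniformly, $\int(b-b_\infty)B_n^2\to0$.

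The functions $m(u_n)$ are uniformly bounded and tend pointwise to $m(U)$. So $m(u_n)\cdot A_n$ also tends weakly to $0$ in $L^2$. By (9) and dominated convergence,

$$
\zeta_n'/\varepsilon_n-m(u_n)\cdot A_n\ \longrightarrow\ m(U)\cdot g'+\big(Dm(U)g\big)\cdot U'=(m(U)g_+)'\qquad\text{in }L^2 .
$$

Now divide the identity of Lemma 3 by $\varepsilon_n^2$ and expand the squares. The cross terms tend to $0$ by weak convergence, and we obtain

$$
Q_+(g_+)+Q_-(g_-)+\int\Big(|A_n|^2+\frac\kappa2\big(m(u_n)\cdot A_n\big)^2\Big)+b_\infty\int B_n^2\ \longrightarrow\ 0 .
$$

All four terms are nonnegative, by Lemma 4, (11) and (3). Hence $g\in\mathbb RU'+\mathbb R\,iU$, and $A_n,B_n\to0$ in $L^2$. Since $\Lambda(g)=0$, we have $g=0$. Therefore $\|v_n\|_{\mathcal H}+\|\eta_n\|_2=o(\varepsilon_n)$, which contradicts (10). ∎

## 6. Proof of Theorem 1

For a test function $\psi$ supported in $(-1,1)$,

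$$
\langle\mathcal N(u),\psi\rangle=\int-u'\psi'+uf(|u|^2)\psi-\frac\kappa2\big(\psi\,m(u)\big)'\,\big(m(u)\cdot u'\big).
$$

The integrand is a polynomial of degree at most two in $u'$, with coefficients smooth in $(x,u)$. So this expression is Lipschitz on bounded subsets of $H^1(-1,1)$. Since $\mathcal N(U)=0$,

$$
|\Lambda(i\mathcal N(u))|\lesssim d(u)\qquad\text{for }d(u)<\delta.\tag{12}
$$

Decrease $\delta$ so that, for $d(u)<\delta$, we have $|p(u)|<\pi$ and the matrix with columns $\Lambda(u')$, $\Lambda(iu)$ has a uniformly bounded inverse.

Let $u=e^{-i\varphi}\Psi(\cdot+z,t)$. This is a continuous $X$-valued function of $(t,z,\varphi)\in[0,T)\times\mathbb R^2$. By (QLS), the partial derivatives of $\Lambda(u)$ in $t$, $z$ and $\varphi$ are $\Lambda(i\mathcal N(u))$, $\Lambda(u')$ and $-\Lambda(iu)$. They are continuous, so $\Lambda(u)$ is $C^1$.

On the relatively open set $\Omega=\{(t,z,\varphi):d(u)<\delta\}$, consider the ODE

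$$
z'\,\Lambda(u')-\varphi'\,\Lambda(iu)=-\Lambda(i\mathcal N(u)),\qquad z(0)=\varphi(0)=0 .
$$

It expresses $(z',\varphi')$ as a continuous function on $\Omega$, and (12) gives

$$
|z'|+|\varphi'|\lesssim d(u).\tag{13}
$$

Take $\varepsilon_0=\delta/(2C)$, so that $(0,0,0)\in\Omega$. By Peano's theorem there is a maximal $C^1$ solution, defined on some interval $[0,T_*)$.

Along this solution $\Lambda(u)$ is constant by construction. So are $E(u)$ and $p(u)$, by the conservation laws and because $|p(u)|<\pi$. Thus $S(u)$ is constant, and Proposition 5 gives

$$
d(u(t))\le C\,d(\Psi_0)\le\delta/2\qquad(0\le t<T_*).\tag{14}
$$

Suppose that $T_*<T$. By (13), $(t,z,\varphi)$ has a limit as $t\uparrow T_*$. By (14), this limit lies in $\Omega$, so the solution extends beyond $T_*$. This contradiction shows that $T_*=T$. Now (13) and (14) give (2). ∎

## Appendix. The distance must be measured in the moving frame

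This appendix is not used in the proof of Theorem 1. By (8), that theorem gives

$$
d_X\big(\Psi(t),e^{i\varphi(t)}U(\cdot-z(t))\big)\le K\,(2+|z(t)|)^{1/2}\,d_X(\Psi_0,U),
$$

and the growing factor comes only from the point term of $d_X$. We show that there is no stability in this fixed frame. The reason is that the soliton can travel far from the origin, and a slow rotation of the phase between the two costs almost no energy. Put

$$
\Delta(u)=\inf_{z,\varphi}d_X\big(u,e^{i\varphi}U(\cdot-z)\big).
$$

**Proposition 6.** *Let $\kappa=0$ and $f(\sigma)=1-\sigma$, so that $P'(0)=-2\sqrt2$. There is $\gamma>0$ such that, for every $\varepsilon>0$, some solution $\Psi\in C(\mathbb R;U+H^1)$ satisfies $d(\Psi(0))<\varepsilon$ and $\Delta(\Psi(t_1))>\gamma$ at some time $t_1>0$.*

*Proof.* Here $u_c=\sqrt{1-c^2/2}\,\tanh\big(\tfrac12\sqrt{2-c^2}\,x\big)+ic/\sqrt2$. For nonvanishing $u=\rho e^{i\theta}\in X$, put $M(u)=(1-\rho^2,\theta')\in H^1\times L^2$. If $M(u_n)\to M(u)$ and the phases agree at $0$, then $d_X(u_n,u)\to0$ by dominated convergence. We use two known facts.

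- **(a)** Solutions in $X$ are global, and $\Psi-\Psi(0)\in C(\mathbb R;H^1)$ (see [5, Introduction]). As long as $\Psi$ does not vanish, $M(\Psi(t))$ depends continuously on $M(\Psi(0))$ [4, Theorem 1].
- **(b)** Let $0<c<\sqrt2$, and let $\Phi$ be a solution with $\nu=\|M(\Phi(0))-M(u_c)\|$ small enough, depending on $c$. Then $\Phi$ never vanishes, and there is $y\in C^1(\mathbb R)$ with $\|M(\Phi(\cdot+y(t),t))-M(u_c)\|+|y'(t)-c|\le C_c\,\nu$ for all $t$ [5, Theorem 3].

Let $\theta_L$ equal $0$ for $x\le0$, $\pi x/L$ on $[0,L]$, and $\pi$ for $x\ge L$. Put $\Phi_{c,L}=u_ce^{i\theta_L}$.

There is $\gamma>0$ such that $\Delta(\Phi_{c,L}(\cdot+L))>\gamma$ whenever $0<c<\gamma$ and $L>1/\gamma$. Otherwise there are sequences $c\to0$, $L\to\infty$, $z$ and $\varphi$ along which

$$
d_X\big(\Phi_{c,L}(\cdot+L),e^{i\varphi}U(\cdot-z)\big)\to0 .
$$

Since $\Phi_{c,L}'\to U'$ in $L^2$, the derivative term forces $z+L\to0$ and $e^{i\varphi}\to1$. Then $e^{i\varphi}U(-z)\to1$, while $\Phi_{c,L}(L)\to-1$. So the point term does not tend to $0$, a contradiction.

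Fix $c\in(0,\gamma)$ with $d(u_c)<\varepsilon$, and let $\Phi$ be the solution with datum $\Phi_{c,L}$. In (b) we have $\nu=\pi L^{-1/2}$, and $y(0)\to0$ as $L\to\infty$ because $|\Phi_{c,L}|=|u_c|$. For large $L$ we have $y'\ge c/2$, so $y(t_1)=L$ for some $t_1>0$. By (b) again, for large $L$ there is $\beta\in\mathbb R$ with $d(e^{i\beta}\Phi(\cdot+L,t_1))<\varepsilon$. The solution

$$
\Psi(x,t)=\overline{e^{i\beta}\Phi(x+L,t_1-t)}
$$

then satisfies $d(\Psi(0))<\varepsilon$ and $\Delta(\Psi(t_1))>\gamma$.

By (a), both strict inequalities persist under small changes of $M(\Psi(0))$ that keep $\Psi(0,0)$ fixed. Cut off $M(\Psi(0))$ far from the origin and add a slow phase ramp on each side, so that $\Psi(x,0)=\pm1$ for large $\pm x$. This change can be made arbitrarily small, and it puts $\Psi(0)$ in $U+H^1$. ∎
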